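\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pn}{\mathbb P_n}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{Short proofs of the Heron-Wasserstein and Bhatia-Lim-Yamazaki majorization inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vuong, Nguyen and Dinh showed that the Heron expression
$H=a^2A+b^2B+2ab(A\#B)$ is weakly majorized by the Bures-Wasserstein expression
and by $(aA^{1/2}+bB^{1/2})^2$. We give short proofs that dispense with their
nonlinear pinching theorem, the log-majorization behind it, and their lifting
lemma. Completing one square reduces the first inequality to the Schur product
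argument that proves its spectral counterpart. The second follows from one trace
estimate, which gives the stronger relation
\[
\lambda(H^{1/2})\prec_w\lambda(aA^{1/2}+bB^{1/2}).
\]
\end{abstract}

\section{Introduction}

Let $A$ and $B$ belong to the set $\Pn$ of positive definite complex matrices of
order $n$. Their Kubo-Ando geometric mean \cite{KA} and spectral geometric mean
\cite{FP} are
\[
A\#B=A^{1/2}(A^{-1/2}BA^{-1/2})^{1/2}A^{1/2},
\qquad
A\natural B=(A^{-1}\#B)^{1/2}A(A^{-1}\#B)^{1/2}.
\]
For $a,b\ge0$ they give two Heron expressions,
\[
H^{\#}_{a,b}=a^2A+b^2B+2ab(A\#B),
\qquad
H^{\natural}_{a,b}=a^2A+b^2B+2ab(A\natural B).
\]
The Bures-Wasserstein geodesic \cite{BJL} leads to a third expression,
\[
W_{a,b}=a^2A+b^2B+ab\bigl((AB)^{1/2}+(BA)^{1/2}\bigr),
\]
in which the square roots are the principal ones. All three equal
$(aA^{1/2}+bB^{1/2})^2$ when $AB=BA$.

Vuong, Nguyen and Dinh \cite[Theorems~3.4, 4.3 and~5.3]{VND} proved that in
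general
\begin{align}
\lambda\bigl(a^2A+b^2B+c(A\natural B)\bigr)&\prec_w\lambda(W_{a,b}),
 \qquad 0\le c\le2ab, \label{eq:I}\\
\lambda(H^\#_{a,b})&\prec_w\lambda(W_{a,b}), \label{eq:II}\\
\lambda(H^\#_{a,b})&\prec_w\lambda\bigl((aA^{1/2}+bB^{1/2})^2\bigr).
 \label{eq:III}
\end{align}
In \eqref{eq:I} the bound $2ab$ is optimal, and majorization holds when $c=2ab$.
Relation \eqref{eq:III} answers a question of Bhatia, Lim and Yamazaki
\cite{BLY}, who had obtained the associated norm inequality for the Schatten
norms with $p=1,2,\infty$. The other Schatten norms were treated by Dinh,
Dumitru and Franco \cite{DDF}.

The only earlier proofs of \eqref{eq:II} and \eqref{eq:III} that we know are
those in \cite{VND}. They begin with a majorization principle for monotone
nonlinear maps. This is applied to a nonlinear pinching map, whose trace is
controlled through the log-majorization between $\#$ and $\natural$. One change
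of variables then gives \eqref{eq:II}. Another gives \eqref{eq:III}, with the
help of a lifting lemma that rests on von Neumann's trace inequality and Abel
summation.

We prove all three results without these steps. For \eqref{eq:I} we keep the
Schur multiplier argument of \cite{VND}, but allow a general cross term. Our
first observation is that $A\#B$ lies below one such cross term in the Loewner
order, so the same linear argument proves \eqref{eq:II}.

Our second observation is that \eqref{eq:III} becomes easier after taking square
roots. We prove directly that
\begin{equation}\label{eq:IV}
\lambda\bigl((H^\#_{a,b})^{1/2}\bigr)\prec_w\lambda(aA^{1/2}+bB^{1/2}),
\end{equation}
and \eqref{eq:III} follows by squaring. The proof combines two known ideas. One
is the fixed-point equation of Lim and P\'alfia \cite{LP}. The other is to raise
the small eigenvalues of a matrix to a common level, as is done in
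\cite[Lemma~4.1]{VND} and in the work of Liu and Cheng \cite{LC} on Araki-type
trace inequalities. Remark~\ref{rem:LC} explains our debt to the latter. No
result of \cite{VND} or \cite{LC} is assumed.

Section~\ref{sec:prelim} lists the textbook facts we need.
Sections~\ref{sec:spectral}, \ref{sec:kubo} and~\ref{sec:bly} prove
\eqref{eq:I}, \eqref{eq:II} and \eqref{eq:III} in turn. The last of these
sections is independent of the other two.

\section{Preliminaries}\label{sec:prelim}

The eigenvalues of a Hermitian matrix $Y$ are written
$\lambda_1(Y)\ge\dots\ge\lambda_n(Y)$. The relation
$\lambda(Y)\prec_w\lambda(Z)$ means that
$\sum_{j\le k}\lambda_j(Y)\le\sum_{j\le k}\lambda_j(Z)$ for all $k$, and
$\lambda(Y)\prec\lambda(Z)$ means that also $\tr Y=\tr Z$. Ky Fan's maximum
principle states that
\begin{equation}\label{eq:KF}
\sum_{j=1}^k\lambda_j(Y)=\max\{\tr(EY):0\le E\le I,\ \tr E=k\}.
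\end{equation}
In particular, $Y\le Z$ implies $\lambda(Y)\prec_w\lambda(Z)$. For $Y,Z\ge0$, the
relation $\lambda(Y)\prec_w\lambda(Z)$ implies
$\lambda(Y^p)\prec_w\lambda(Z^p)$ for $p\ge1$. It also implies $\|Y\|\le\|Z\|$
for all unitarily invariant norms, so each theorem below contains the
corresponding norm inequality. The entrywise product $Y\circ Z$ of two positive
semidefinite matrices is positive semidefinite, by Schur's theorem. See
\cite{MA} for these facts.

We use three properties of the geometric mean \cite[Chapter~4]{PDM}. It is
symmetric, it is monotone in each variable, and $G=A\#B$ is the only positive
definite solution of the Riccati equation
\begin{equation}\label{eq:Ric}
GA^{-1}G=B.
\end{equation}

The weights can be removed at the outset. If $ab=0$, the two sides of each of
\eqref{eq:I}--\eqref{eq:IV} coincide. If $ab>0$, replacing $(A,B)$ by
$(a^2A,b^2B)$ multiplies each of $A\#B$, $A\natural B$, $(AB)^{1/2}$ and
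$(BA)^{1/2}$ by $ab$. \emph{In the proofs we therefore take $a=b=1$}, and write
$W=W_{1,1}$.

\section{The spectral Heron mean and Schur multipliers}\label{sec:spectral}

Put $X=A^{-1}\#B$, so that $B=XAX$ by \eqref{eq:Ric}. The matrices $AX$ and $XA$
have positive eigenvalues, and their squares are $AB$ and $BA$. Hence
\[
W=A+XAX+AX+XA=(I+X)A(I+X).
\]
In this section and the next we use an orthonormal basis in which
$X=\diag(x_1,\dots,x_n)$. Then
\begin{equation}\label{eq:entries}
B=[x_ix_j]\circ A,\qquad
A\natural B=[\sqrt{x_ix_j}\,]\circ A,\qquad
W=[(1+x_i)(1+x_j)]\circ A.
\end{equation}
The following lemma adapts \cite[Proposition~3.2]{VND}. The second half of its
proof is the usual argument for the Bapat-Sunder theorem \cite{BS}.

\begin{lemma}\label{lem:schur}
If $M=[m_{ij}]$ is real and positive semidefinite, with $m_{ii}=x_i$ for all
$i$, then
\[
\lambda(A+B+2M\circ A)\prec\lambda(W).
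\]
\end{lemma}

\begin{proof}
By \eqref{eq:entries},
\[
A+B+2M\circ A=\Gamma\circ W,
\qquad\text{where}\quad
\Gamma=\left[\frac{1+x_ix_j+2m_{ij}}{(1+x_i)(1+x_j)}\right].
\]
The matrix $\Gamma$ has unit diagonal and is congruent to
$[1]+[x_ix_j]+2M\ge0$. So the map $Y\mapsto\Gamma\circ Y$ preserves order, the
trace and $I$. It therefore sends the set of matrices $E$ in \eqref{eq:KF} into
itself. As $\Gamma$ is symmetric,
$\tr\bigl(E(\Gamma\circ W)\bigr)=\tr\bigl((\Gamma\circ E)W\bigr)$, and
\eqref{eq:KF} gives the claim.
\end{proof}

\begin{theorem}\label{thm:spectral}
For $A,B\in\Pn$ and $a,b\ge0$,
\[
\lambda(H^\natural_{a,b})\prec\lambda(W_{a,b}).
\]
Moreover, \eqref{eq:I} holds, and its range of $c$ cannot be extended beyond
$2ab$ in any dimension.
\end{theorem}

\begin{proof}
Take $M=[\sqrt{x_ix_j}\,]$ in Lemma~\ref{lem:schur}. Lowering the coefficient of
$A\natural B$ lowers the matrix in the Loewner order, which gives \eqref{eq:I}.
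For $A=B=I$, the weak majorization in \eqref{eq:I} says that $c\le2ab$.
\end{proof}

\section{The Kubo-Ando Heron-Wasserstein comparison}\label{sec:kubo}

We now apply Lemma~\ref{lem:schur} to the harmonic mean of $x_i$ and $x_j$ in
place of their geometric mean. The Cauchy matrix
\[
C=\left[\frac1{x_i+x_j}\right]=\int_0^\infty[e^{-sx_i}e^{-sx_j}]\,ds
\]
is positive semidefinite. Schur multiplication by $C$ is the classical way to
solve a Lyapunov equation, and a familiar tool for comparing means; see
\cite{PDM,HK}.

\begin{theorem}\label{thm:kubo}
For $A,B\in\Pn$ and $a,b\ge0$,
\[
\lambda(H^\#_{a,b})\prec_w\lambda(W_{a,b}).
\]
\end{theorem}

\begin{proof}
Let $G=A\#B$. Since $GA^{-1}G=XAX=B$,
\[
0\le(G-AX)^*A^{-1}(G-AX)=2B-XG-GX=[2x_ix_j]\circ A-[x_i+x_j]\circ G.
\]
Taking the Schur product with $C$ gives
\[
G\le M\circ A,
\qquad\text{where}\quad
M=\left[\frac{2x_ix_j}{x_i+x_j}\right]=2XCX\ge0.
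\]
Thus $A+B+2G\le A+B+2M\circ A$. Since $m_{ii}=x_i$, Lemma~\ref{lem:schur}
finishes the proof.
\end{proof}

\section{The Bhatia-Lim-Yamazaki inequality}\label{sec:bly}

Besides Section~\ref{sec:prelim}, we need only two elementary facts about the
trace: $|\tr N|\le\tr(N^*N)^{1/2}$ for every matrix $N$, and
$\tr(DY)\le\tr(DZ)$ whenever $D\ge0$ and $Y\le Z$.

\begin{theorem}\label{thm:bly}
For $A,B\in\Pn$ and $a,b\ge0$,
\[
\lambda\bigl((H^\#_{a,b})^{1/2}\bigr)\prec_w\lambda(aA^{1/2}+bB^{1/2}),
\]
and hence
\[
\lambda(H^\#_{a,b})\prec_w\lambda\bigl((aA^{1/2}+bB^{1/2})^2\bigr).
\]
\end{theorem}

\begin{proof}
Put $G=A\#B$, $H=A+B+2G$ and $T=A^{1/2}+B^{1/2}$. By \eqref{eq:Ric} we have
$(A+G)A^{-1}(A+G)=H$, and so $H\#A=A+G$. By symmetry $H\#B=B+G$. Adding these,
\begin{equation}\label{eq:fixed}
H=H\#A+H\#B.
\end{equation}

Fix $k$ and let $\mu=\lambda_k(H)$. Let $E$ be the orthogonal projection onto the
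span of orthonormal eigenvectors for $\lambda_1(H),\dots,\lambda_k(H)$, and set
\[
F=I-E,\qquad K=EH+\mu F,\qquad L=K\#A+K\#B.
\]
Then $K\ge H$ and $K\ge\mu I$. Monotonicity of $\#$ and \eqref{eq:fixed} give
\[
L\ge H\qquad\text{and}\qquad L\ge\mu^{1/2}T.
\]
By \eqref{eq:Ric}, the matrix $N=K^{-1/2}(K\#A)$ satisfies $N^*N=A$. Its trace is
real, and therefore at most $\tr A^{1/2}$. The same holds with $B$ in place of
$A$. Since $EH^{-1/2}\ge0$ and $F\ge0$, we obtain
\begin{equation}\label{eq:chain}
\tr T\ \ge\ \tr(K^{-1/2}L)
\ =\ \tr(EH^{-1/2}L)+\mu^{-1/2}\tr(FL)
\ \ge\ \tr(EH^{1/2})+\tr(FT).
\end{equation}
Subtracting $\tr(FT)$ and using \eqref{eq:KF},
\[
\sum_{j=1}^k\lambda_j(H^{1/2})=\tr(EH^{1/2})\le\tr(ET)\le\sum_{j=1}^k\lambda_j(T).
\]
This is the first assertion, and squaring gives the second.
\end{proof}

All of \eqref{eq:I}--\eqref{eq:IV} are now proved. Theorem~\ref{thm:bly} also
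holds for $A,B\ge0$, where $A\#B$ is defined as the limit of
$(A+\varepsilon I)\#(B+\varepsilon I)$ as $\varepsilon\downarrow0$.

\begin{remark}\label{rem:LC}
With $H$ and $E$ as above, Liu and Cheng \cite[Proposition~1]{LC} show that
\[
\tr(EH^tD^t)\le\tr\bigl(E(H^{1/2}DH^{1/2})^t\bigr),
\qquad D\ge0,\quad 0\le t\le1.
\]
Take $t=1/2$ and add the cases $D=H^{-1/2}AH^{-1/2}$ and $D=H^{-1/2}BH^{-1/2}$.
By \eqref{eq:fixed}, the result is our inequality $\tr(EH^{1/2})\le\tr(ET)$.
Their proof introduces the same matrix $K$, and continues with the
Bebiano-Lemos-Provid\^encia inequality, the operator Jensen inequality and two
limits. In \eqref{eq:chain}, monotonicity of $\#$ takes the place of those tools.
\end{remark}

\begin{remark}
The argument also covers the multivariable power means, which are left aside in
\cite[Remark~5.4]{VND}. Let $0<t\le1$, let $A_1,\dots,A_m\in\Pn$, and let
$w_1,\dots,w_m$ be positive weights with sum one. Write
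$K\#_tA=K^{1/2}(K^{-1/2}AK^{-1/2})^tK^{1/2}$; this mean is monotone in both
variables \cite{KA}. The power mean of \cite{LP} is the unique $P\in\Pn$ with
$P=\sum_iw_i(P\#_tA_i)$. We claim that
\[
\lambda(P^t)\prec_w\lambda(T),\qquad\text{where}\quad T=\sum_iw_iA_i^t.
\]
Define $\mu,E,F,K$ from $P$ as they were defined from $H$, and put
$L=\sum_iw_i(K\#_tA_i)$. Then $L\ge P$ and $L\ge\mu^{1-t}T$. The
Araki-Lieb-Thirring inequality \cite{Araki} says that
$\tr(K^tD^t)\le\tr(K^{1/2}DK^{1/2})^t$ for $D\ge0$. With
$D=K^{-1/2}A_iK^{-1/2}$ it reads
$\tr\bigl(K^{t-1}(K\#_tA_i)\bigr)\le\tr A_i^t$. Therefore
\[
\tr T\ge\tr(K^{t-1}L)=\tr(EP^{t-1}L)+\mu^{t-1}\tr(FL)\ge\tr(EP^t)+\tr(FT),
\]
and the claim follows as before. Raising to the power $1/t$ gives
$\|P\|\le\|(\sum_iw_iA_i^t)^{1/t}\|$ for all unitarily invariant norms.
\end{remark}

\end{document}
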